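# Maximal contact invariants and the double ramification hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Wu proved a recursion for genus 0 maximal contact invariants of a surface relative to an ample curve. Bousseau and Wu extended it to all genera, with a $\lambda_g$ insertion, for ample rational curves. We prove a closed recursion in all genera for every smooth nef divisor $D$ in a smooth projective variety of any dimension: the generating series solves flows of the double ramification hierarchy of $D$. For a rational curve in a surface these are the Toda flows. When $D^2>0$ we solve them explicitly, with arbitrary descendants of the point class.

## 1. Introduction

Let $X$ be a smooth complex projective variety and $\iota:D\hookrightarrow X$ a smooth connected divisor with normal bundle $\mathcal N$. Put $\xi=c_1(\mathcal N)$. For a class $\beta$ with $d_\beta:=D\cdot\beta>0$, let $\overline M_{g,n}(X/D,\beta)$ be the space of relative stable maps with $n$ interior markings and one relative marking $\infty$, of contact order $d_\beta$. We write
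$$q=e^{\epsilon},\qquad \{d\}=\frac{q^{d/2}-q^{-d/2}}{\epsilon}=d+O(\epsilon^2).$$

### 1.1. Previous results

Suppose $X$ is a surface. Put $n_\beta=-(K_X+D)\cdot\beta$ and
$$N_\beta=\sum_{g\ge0}\epsilon^{2g}\int_{[\overline M_{g,n_\beta}(X/D,\beta)]^{\rm vir}}\lambda_g\prod_{i=1}^{n_\beta}\mathrm{ev}_i^*[\mathrm{pt}],\qquad M_\beta=\frac{N_\beta}{\{d_\beta\}}.$$
Set $M_\beta=0$ if $d_\beta\le0$ or $n_\beta<0$.

Fan and Wu [FW] used the WDVV equation to prove a quadratic recursion for the genus 0 numbers $M_\beta|_{\epsilon=0}$, assuming that $D$ is ample and $n_\beta\ge3$. This generalized results of Takahashi and of Reineke–Weist for $\mathbb P^2$. They solved the recursion for a line and a conic in $\mathbb P^2$.

The strongest extension I know is due to Bousseau and Wu [BW]. Their Theorem 1.1, combined with their local/relative formula, says that for $D$ ample and rational, and $n_\beta\ge3$,
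$$M_\beta=\sum_{\beta_1+\beta_2=\beta}\{d_{\beta_1}\}^2\binom{n_\beta-3}{n_{\beta_1}-1}M_{\beta_1}M_{\beta_2}.\tag{1}$$
The hypothesis forces $X$ to be $\mathbb P^2$ or a Hirzebruch surface, and the proof uses quiver moduli. They note that no proof within Gromov–Witten theory is known, and that their recursion can fail when $D$ is only nef.

Other higher genus methods include reconstruction from absolute invariants [MP], floor diagrams [B2], quantum scattering diagrams [KSU] and relative Virasoro operators [GWY]. These pass through other contact profiles or other geometries.

### 1.2. The main theorem

Now let $X$ have any dimension. Let $\mathbf t(\psi)=\sum_{k\ge0}t_k\psi^k$, where $t_0$ is a formal element of $H^*(X)$ and $t_k$ is a formal element of $\ker\iota^*$ for $k\ge1$. Odd classes are multiplied by odd variables, so all insertions are even. Define $H^*(D)$-valued series
$$V=\sum_{g,n}\sum_{d_\beta>0}\frac{\epsilon^{2g}}{n!}Q^\beta e^{d_\beta x}\,\mathrm{ev}_{\infty*}\Big(\lambda_g\prod_{i=1}^n\mathrm{ev}_i^*\mathbf t(\psi_i)\cap[\overline M_{g,n}(X/D,\beta)]^{\rm vir}\Big),$$
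$$u=x\xi+\iota^*t_0+\partial_xV.$$

Let $(\,,)$ be the Poincaré pairing of $D$. For $\gamma\in H^*(D)$, $k\ge0$ and an $H^*(D)$-valued series $v=\sum_av_ae^{ax}$, define $P_{\gamma,k}(v)$ by
$$\begin{aligned}(P_{\gamma,k}(v),\alpha)=\sum_{(g,b,n)\neq(0,0,0)}&\frac{\epsilon^{2g}Q^{\iota_*b}}{n!}\sum_{a_1,\dots,a_n}e^{(\sum a_i)x}\int_{[\overline M_{g,n+2}(D,b)]^{\rm vir}}\lambda_g\\&\cdot\mathrm{DR}_g\big(-\textstyle\sum a_i,0,a_1,\dots,a_n\big)\;\mathrm{ev}_\infty^*\alpha\;\psi_0^k\,\mathrm{ev}_0^*\gamma\;\prod_i\mathrm{ev}_i^*v_{a_i}.\end{aligned}\tag{2}$$
The markings are $\infty,0,1,\dots,n$. The double ramification cycle $\mathrm{DR}_g$ is pulled back from the moduli space of curves, and $\mathrm{DR}_0=1$.

The integral is a polynomial of degree $2g$ in the $a_i$. Replacing $a_i$ by $\partial_x$ acting on the $i$-th copy of $v$ makes $P_{\gamma,k}$ a differential polynomial. The flows $\partial_xP_{\gamma,k}$ form Buryak's *double ramification (DR) hierarchy* of $D$ [Bu], written with descendants in place of ancestors. For $k=0$ there is no difference.

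Call $(\gamma,k)$ *admissible* if $k=0$ or $\xi\gamma=0$. In that case let $\partial_{\gamma,k}$ be the derivative in $\mathbf t$ in the direction $(\iota_*\gamma)\psi^k$.

**Theorem A.** *If $D$ is nef, then for every admissible $(\gamma,k)$,*
$$\partial_{\gamma,k}u=\partial_xP_{\gamma,k}(u).$$

Thus an insertion $(\iota_*\gamma)\psi^k$ can be removed using only integrals on $D$ and *maximal contact* invariants with fewer insertions.

For example, take a plane $D$ in $\mathbb P^3$, let $\gamma$ be the class of a line, and set $\epsilon=0$. The equation is $\partial_{\gamma,0}u=\gamma\star_u\partial_xu$, where $\star$ is the big quantum product of $\mathbb P^2$. The initial value is $u=x\gamma$. In degree 2 the solution gives Schubert's 116 conics tangent to a plane and meeting seven lines.

### 1.3. Surfaces

**Theorem B.** *Let $D$ be a smooth connected nef curve in a surface $X$. Let $d_\beta>0$ and $n_\beta\ge2$. If $D$ has positive genus, then $M_\beta=0$. If $D\cong\mathbb P^1$, then*
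$$M_\beta=\sum_{r\ge0}\frac1{r!}\sum_{\beta_1+\dots+\beta_r=\beta-D}\binom{n_\beta-2}{n_{\beta_1},\dots,n_{\beta_r}}\prod_{i=1}^r\{d_{\beta_i}\}^2M_{\beta_i}.\tag{3}$$
*For $D\cong\mathbb P^1$ and $n_\beta\ge3$, the following also hold.*

1. *If $D^2>0$, then (1) holds. If $D^2=0$, then (1) holds after adding $\{d_\beta\}^2M_{\beta-D}$ to its right side.*
2. *If $D^2>0$, then for every divisor $H$,*
$$(H\cdot D)M_\beta=\sum_{\beta_1+\beta_2=\beta}\{d_{\beta_1}\}^2\left[(H\cdot\beta_2)\binom{n_\beta-3}{n_{\beta_1}-1}-(H\cdot\beta_1)\binom{n_\beta-3}{n_{\beta_1}}\right]M_{\beta_1}M_{\beta_2}.\tag{4}$$

At $\epsilon=0$, formula (4) is the Fan–Wu recursion: their two additional terms cancel under $\beta_1\leftrightarrow\beta_2$.

Nefness cannot be dropped. Let $D=E$ be the exceptional curve of $\mathbb F_1$, let $\ell$ be the class of a line, and take $\beta=3\ell-E$. In genus 0 the left side of (3) is 12. The right side is $4M_{3\ell-2E}+5M_{2\ell-E}M_{\ell-E}=9$.

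To state the solution, take $\mathbf t=\sum_k s_k[\mathrm{pt}]\psi^k$. Let $\omega$ be the point class of $D$, and write
$$V=\bar F\cdot1+F\cdot\omega,\qquad F=\sum_\beta F_\beta(\mathbf s)Q^\beta e^{d_\beta x}.$$
So $F$ counts curves with a free contact point, and $\bar F$ those with a fixed one.

Suppose $D\cong\mathbb P^1$ and $m=D^2>0$, so that $X$ is rational. Let $\rho:X'\to X$ be the blow-up of $m-1$ distinct points of $D$, and let $D'$ be the strict transform. The sequence $0\to\mathcal O\to\mathcal O(D')\to\mathcal O_{\mathbb P^1}(1)\to0$ shows that $|D'|$ defines a birational morphism $X'\to\mathbb P^2$. Its exceptional curves are disjoint from $D'$. Hence
$$\rho^*\beta=d_\beta\,\ell-\sum_{i=1}^ra_iE_i,$$
where the $E_i$ are the total exceptional classes of $X'\to\mathbb P^2$. Put
$$c_k(y)=\frac{(-1)^kk!}{\{k+1\}}y^{k+1},\qquad f(\zeta)=\sum_nf_n\zeta^n=\exp\sum_{k\ge0}\Big(s_k+\sum_{i=1}^rc_k(y_i)\Big)\frac{\zeta^{k+1}}{\epsilon\,(k+1)!}.$$

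A *path of size $d$* is a sequence $(i_1,j_1),\dots,(i_p,j_p)$ in $\mathbb Z_{\ge0}^2\setminus\{0\}$ with sum $(d,d)$, such that every initial partial sum $(i,j)$ has $i\ge j$. With $\{n\}!=\{1\}\cdots\{n\}$, put
$$Z=\sum_{d\ge0}z^d\sum_{\text{paths of size }d}(-1)^p\,q^{\frac12\sum_{l'<l}(i_lj_{l'}-i_{l'}j_l)}\prod_{l=1}^pf_{i_l+j_l}\frac{\{i_l+j_l\}!}{\{i_l\}!\,\{j_l\}!}.$$

**Theorem C.** *For every smooth rational curve $D$ with $D^2>0$ in a surface $X$, the series $F_\beta(\mathbf s)$ is the coefficient of $z^{d_\beta}y_1^{a_1}\cdots y_r^{a_r}$ in $-\epsilon\log Z$.*

### 1.4. What is new

Theorem A extends the recursions of [FW] and [BW] from surfaces to all dimensions and from ample to nef divisors, and it includes descendants. Theorem B gives a Gromov–Witten proof of (1), finds its correct form for nef curves, and also covers $n_\beta=2$.

Theorem C extends the closed formulas of [FW] to all genera, all point descendants and all rational curves with $D^2>0$. Without descendants, finite sums of a similar shape follow from Bousseau's quiver correspondence [B1], where it applies, and Reineke's formula [R].

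The idea of moving a constraint into $D$ is due to Caporaso and Harris [CH]. Its Hamiltonian interpretation comes from symplectic field theory [EGH]. The main new step here is Proposition 2: in every genus, twisting by $\mathcal N$ amounts to the shift $v\mapsto v+x\xi$.

## 2. Quoted results

**(T1) Degeneration** [Li]. The class $\lambda_g$ vanishes on curves whose dual graph has a cycle, and it is multiplicative over separating nodes. Also $\lambda_g^2=0$ for $g>0$. The degeneration formula with a $\lambda_g$ insertion is therefore a sum over bipartite *trees*, divided by automorphisms. Each vertex contributes a connected relative invariant with its own top $\lambda$-class. Each edge of contact order $a$ contributes $a$ times the diagonal class of the gluing divisor.

**(T2) Rigidification** [MP, Lemma 2]. Let $Y=\mathbb P_D(\mathcal N\oplus\mathcal O)$, with sections $D_0$ and $D_\infty$ having normal bundles $\mathcal N$ and $\mathcal N^\vee$. Cap the virtual class of maps to $(Y,D_0\cup D_\infty)$ with $\mathrm{ev}^*[D_0]$ at an interior marking. The result pushes forward to the virtual class of maps to rubber.

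**(T3) The DR formula with target** [JPPZ]. Consider rubber maps of class $b\in H_2(D)$ with signed contact orders $A_i$, where $\sum A_i=\xi\cdot b$. Their virtual class pushes forward to $\overline M_{g,n}(D,b)$ as the codimension $g$ part of a sum over stable graphs. The term of a graph is supported on its boundary stratum. The term of a tree $\Gamma$ is
$$\frac1{|\mathrm{Aut}\,\Gamma|}\,j_{\Gamma*}\left[\exp\Big(\tfrac12\sum A_i^2\psi_i+\sum A_i\mathrm{ev}_i^*\xi-\tfrac12\eta\Big)\prod_{e}\frac{1-\exp\big(\frac12w_e^2(\psi_e+\psi_e')\big)}{\psi_e+\psi'_e}\right].$$
Here $\eta$ is the push-forward of $\xi^2$ from the universal curve, and $w_e$ is the degree of $\xi$ minus the sum of the $A_i$ on one side of the edge $e$.

**(T4) The hierarchy of $\mathbb P^1$.** Put
$$\Lambda=e^{\epsilon\partial_x},\qquad\nabla=(\Lambda^{1/2}-\Lambda^{-1/2})/\epsilon,\qquad S=\nabla/\partial_x.$$
By [BR, Theorem 1.1], the substitution $u=Sw$ identifies the ancestor DR hierarchy of $\mathbb P^1$ with its ancestor Dubrovin–Zhang hierarchy.

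By [DZ], the descendant Dubrovin–Zhang hierarchy of $\mathbb P^1$ is the extended Toda hierarchy. For $w=w^1\cdot1+w^\omega\omega$ and Novikov variable $Q^D$, its Lax operator is
$$L=\Lambda+(Sw^1)(x+\epsilon/2)+Q^De^{S^2w^\omega}\Lambda^{-1}.$$
The flow of the $k$-th descendant of $\omega$ is
$$\epsilon\,\frac{\partial L}{\partial s_k}=\frac1{(k+1)!}\big[(L^{k+1})_+,L\big],\tag{5}$$
where $(\cdot)_+$ keeps the nonnegative powers of $\Lambda$.

## 3. Removing the twist by the normal bundle

Let $\mathcal M$ be a space of stable maps to $D$ of genus $g$ and class $b$, with a marking called $\infty$. Let $\pi:\mathcal C\to\mathcal M$ be the universal curve, $\sigma_i$ its sections, and $\xi_{\mathcal C}$ the pull-back of $\xi$. Let $\mathcal B$ be the space of linear combinations of $\xi_{\mathcal C}$ and the $\sigma_i$ that have degree zero on fibres. It contains
$$T=\xi_{\mathcal C}-(\xi\cdot b)\,\sigma_\infty.$$

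Each type of separating node gives a boundary class $\delta$ on $\mathcal M$. It also gives a class $C_\delta$ on $\mathcal C$, swept out by the side of the node not containing $\infty$. These are first Chern classes of line bundles, pulled back from the smooth stack of prestable curves with a line bundle and from its universal curve.

For $B\in\mathcal B$, let $w_\delta(B)$ be the degree of $B$ on that side, and put
$$\hat B=B+\sum_\delta w_\delta(B)\,C_\delta .$$
This is the unique modification of $B$ by the $C_\delta$ that has degree zero on both sides of every separating node. In particular $\pi_*(\hat B\,C_\delta)=0$. Define
$$\langle B,B'\rangle=-\pi_*(\hat B\hat B')=-\pi_*(\hat BB'),\qquad\theta(B)=\tfrac12\langle B,B\rangle .$$

This pairing is symmetric and bilinear. It commutes with pull-back under forgetting a marking and, for combinations of the $\sigma_i$, under forgetting the map. Indeed, the pull-back of $\hat B$ under the contraction of universal curves again has the characterizing property, up to a class from the base. Such a class does not change the pairing.

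For $B=\xi_{\mathcal C}-\sum A_i\sigma_i$, expanding $-\frac12\pi_*(\hat BB)$ gives
$$\theta(B)=\tfrac12\sum A_i^2\psi_i+\sum A_i\mathrm{ev}_i^*\xi-\tfrac12\eta-\tfrac12\sum_\delta w_\delta(B)^2\,\delta.$$
The normal bundle of a boundary divisor has class $-\psi_e-\psi_e'$, so $\exp\theta(B)$ is the sum of the tree terms in (T3). The other terms are killed by $\lambda_g$. Thus, after push-forward to $\mathcal M$,
$$\lambda_g\cap[\text{rubber}]^{\rm vir}=\lambda_g\,\frac{\theta(B)^g}{g!}\cap[\mathcal M]^{\rm vir}.\tag{6}$$

For a point target this is Hain's formula. By compatibility with pull-back, the class $\lambda_g\mathrm{DR}_g$ in (2) therefore equals
$$\lambda_g\,\theta(A)^g/g!,\qquad A=\sum_i a_i(\sigma_i-\sigma_\infty).$$

**Lemma 1.** *Let $p:\mathcal M'\to\mathcal M$ forget an extra marking $y$, and let $B\in\mathcal B$. Then*
$$p_*\big(\langle B,\sigma_y-\sigma_\infty\rangle\,\mathrm{ev}_y^*\xi\big)=\langle B,T\rangle.$$

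*Proof.* We have $\langle B,\sigma_y-\sigma_\infty\rangle=\sigma_\infty^*\hat B-\sigma_y^*\hat B$. Under the identification $\mathcal M'=\mathcal C$, this class is $\pi^*\sigma_\infty^*\hat B-\hat B$, and $\mathrm{ev}_y^*\xi=\xi_{\mathcal C}$. The push-forward is therefore
$$(\xi\cdot b)\,\sigma_\infty^*\hat B-\pi_*(\hat B\,\xi_{\mathcal C})=-\pi_*(\hat B\,T).\qquad\square$$

Since $[\mathcal M']^{\rm vir}=p^*[\mathcal M]^{\rm vir}$, the lemma can be applied inside virtual integrals.

Define $P^{\rm tw}_{\gamma,k}(v)$ by formula (2), with $e^{(\sum a_i)x}\,\mathrm{DR}_g$ replaced by
$$e^{dx}\,\theta(A+T)^g/g!,\qquad d=\xi\cdot b+\sum a_i.$$
Note that $A+T=\xi_{\mathcal C}-d\sigma_\infty+\sum a_i\sigma_i$. By (6), the coefficients of $P^{\rm tw}_{\gamma,k}$ are rubber integrals with contact orders $(d,0,-a_1,\dots,-a_n)$.

**Proposition 2.** *For admissible $(\gamma,k)$,*
$$P_{\gamma,k}(x\xi+v)=\delta_{k,0}\,x\,\xi\gamma+P^{\rm tw}_{\gamma,k}(v).$$

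*Proof.* Expand the left side multilinearly. Besides $0$ and $\infty$, there are $n$ markings carrying $v$ and some extra markings carrying $x\xi$.

The operator $\partial_x^j$ sends $x\xi$ to $x\xi$ for $j=0$, to $\xi$ for $j=1$, and to $0$ for $j\ge2$. So the extra markings are of two kinds:

* $r'$ markings have weight zero and carry $x\xi$.
* $r$ markings $y_1,\dots,y_r$ carry $\xi$, and we take the coefficient of $c_1\cdots c_r$, where $c_j$ is the weight of $y_j$.

The combinatorial factor is $1/(n!\,r!\,r'!)$.

Suppose first that $(g,b,n)\ne(0,0,0)$, so that all extra markings can be forgotten. Under forgetting an extra marking $y$, the class $\psi_0^k$ differs from its pull-back only if $k>0$. The difference is then supported where $\mathrm{ev}_0=\mathrm{ev}_y$, and contributes nothing because $\xi\gamma=0$. So we may treat $\psi_0^k$ as a pull-back.

Each marking of the first kind contributes $x(\xi\cdot b)$, by the divisor equation. Summing over $r'$ gives the factor $e^{(\xi\cdot b)x}$.

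For the second kind, put $Y_j=\sigma_{y_j}-\sigma_\infty$. We must push forward
$$[c_1\cdots c_r]\;\theta\Big(A+\sum_j c_jY_j\Big)^g\;\prod_j\mathrm{ev}_{y_j}^*\xi .$$
The coefficient is a sum of products of pairings, and each $Y_j$ occurs exactly once in each product. By Lemma 1, forgetting $y_j$ replaces $Y_j$ by $T$. After all $r$ markings are forgotten, we obtain
$$[c_1\cdots c_r]\;\theta\big(A+(c_1+\dots+c_r)T\big)^g=\frac{d^r}{dc^r}\Big|_{c=0}\theta(A+cT)^g.$$
Divide by $r!$ and sum over $r$. Taylor's formula gives $\theta(A+T)^g$. These terms therefore add up to $P^{\rm tw}_{\gamma,k}(v)$.

If $(g,b,n)=(0,0,0)$, then $r=0$, and the dimension of $\overline M_{0,r'+2}$ forces $r'=k+1$. The contribution is $x^{k+1}\xi^{k+1}\gamma/(k+1)!$. By admissibility this equals $\delta_{k,0}\,x\xi\gamma$. $\square$

## 4. Proof of Theorem A

Compute $\partial_{\gamma,k}V$ by deformation to the normal cone of $D$. The special fibre is $X\cup Y$, glued along $D=D_\infty$, and the relative divisor specializes to $D_0$.

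Lift each $t_j$ by pull-back from $X$. On $Y$ it restricts to the pull-back of $\iota^*t_j$, which vanishes for $j\ge1$. Lift the distinguished insertion $\iota_*\gamma$ by push-forward from the strict transform of $D\times\mathbb A^1$. This lift restricts to $0$ on $X$ and to $[D_0]\,\gamma$ on $Y$.

**The trees.** Consider a tree in (T1), and a vertex on $Y$ whose class projects to $b\in H_2(D)$. Its total contact with $D_0$ minus its total contact with $D_\infty$ is $\xi\cdot b$. This is nonnegative because $D$ is nef. So if the vertex does not carry the marking $\infty$, it has no edges, which contradicts connectedness.

Hence there is exactly one vertex on $Y$. Since the graph is a tree, every vertex on $X$ has exactly one edge. It therefore contributes a maximal contact invariant.

Put
$$v=\iota^*t_0+\partial_xV=\sum_{a\ge0}v_ae^{ax}.$$
An edge of order $a$, together with its factor $a$ and its vertex on $X$, inserts $v_a$ at the vertex on $Y$. An undistinguished interior marking on $Y$ inserts $v_0$. By (T2), the factor $[D_0]$ turns the invariant of $Y$ into a rubber integral.

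**The cotangent line.** The class $\psi_0$ at the distinguished marking is pulled back from $\overline M_{g,n+2}(D,b)$. Indeed, the two cotangent lines could differ only if the marking $0$ lay on a rational tail which has no other marking and is contracted by the projection to $D$.

Such a tail maps to a chain of fibres. Suppose this map is nonconstant. By predeformability, the tail has a relative marking or an attaching node over each end of its image. But it has no relative marking and only one attaching node. If the map is constant, the tail is unstable. So no such tail exists.

**Conclusion.** By (6), $\partial_{\gamma,k}V$ is the sum of the terms of $P^{\rm tw}_{\gamma,k}(v)$ with $d>0$. The remaining terms have $d=0$ and do not depend on $x$. Since $\iota^*\iota_*\gamma=\xi\gamma$, Proposition 2 gives
$$\partial_{\gamma,k}u=\delta_{k,0}\,\xi\gamma+\partial_xP^{\rm tw}_{\gamma,k}(v)=\partial_xP_{\gamma,k}(u).\qquad\square$$

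## 5. Proof of Theorem B

Let $X$ be a surface, $m=D^2$, and $\mathbf t=\sum s_k[\mathrm{pt}]\psi^k$. Every $(\omega,k)$ is admissible, and $\partial_{\omega,k}=\partial/\partial s_k$. The components of $u$ are
$$u^1=\partial_x\bar F,\qquad u^\omega=mx+\partial_xF.$$

**Positive genus.** Suppose $D$ has positive genus. For $b\ne0$, a nonzero holomorphic form on $D$ pulls back to a nowhere vanishing section of the Hodge bundle. So $\lambda_g=0$ in (2). For $b=0$ and $g>0$, the insertion $\omega$ reduces the virtual class to $(-1)^g\lambda_g$, and $\lambda_g^2=0$.

Only $P_{\omega,0}(u)=u^1\omega$ remains. Theorem A gives $\partial_{s_0}\bar F=0$ and $\partial_{s_0}F=\partial_x\bar F$. Hence $\partial_{s_0}^2F=0$, which is the stated vanishing.

From now on $D\cong\mathbb P^1$.

**Proposition 3.** *If $m\ge0$, then the operator*
$$L=\Lambda+\partial_x\bar F+\Lambda^{-1/2}R\,\Lambda^{-1/2},\qquad R=Q^De^{mx}\exp(\nabla F),$$
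*satisfies the Toda equations (5) for all $k\ge0$.*

*Proof.* The class $\lambda_g\mathrm{DR}_g$ is pulled back from the moduli space of curves. So the descendant/ancestor comparison [KM] expresses $\partial_xP_{\omega,k}$ as a linear combination of ancestor DR flows. The coefficients are genus 0 two-point invariants and do not depend on $\epsilon$. The ancestor and descendant Dubrovin–Zhang flows are likewise related by constants independent of $\epsilon$.

By (T4), the substitution $u=Sw$ therefore turns $\partial_xP_{\omega,k}$ into a combination of extended Toda flows with coefficients independent of $\epsilon$. These coefficients can be read off at $\epsilon=0$. There, by (2), $\partial_xP_{\omega,k}$ is the genus 0 flow of the $k$-th descendant of $\omega$. So the combination is the flow (5).

Finally, conjugate the Lax operator of (T4) by $\Lambda^{-1/2}$, note that $Su^\omega=mx+\nabla F$, and apply Theorem A. $\square$

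Set $s_0=s$ and $s_k=0$ for $k\ge1$. For $k=0$, the coefficients of $\Lambda^{-1}$ and $\Lambda^0$ in (5) give
$$\nabla\partial_sF=\nabla\partial_x\bar F,\qquad\partial_s\partial_x\bar F=\nabla R.$$
Since $\nabla e^{dx}=\{d\}e^{dx}$, the operator $\nabla$ is invertible on series in the $e^{dx}$ with $d>0$. Moreover $F=\nabla\Phi$, where
$$\Phi=\sum_\beta M_\beta\frac{s^{n_\beta}}{n_\beta!}Q^\beta e^{d_\beta x}.$$
The part of $R$ independent of $x$ is $\delta_{m,0}Q^D$. Therefore
$$\Phi_{ss}+\delta_{m,0}Q^D=R=Q^De^{mx}\exp(\nabla^2\Phi).\tag{7}$$
The coefficient of $Q^\beta$ in (7) is (3).

Differentiating (7) in $s$ gives
$$\Phi_{sss}=(\nabla^2\Phi_s)(\Phi_{ss}+\delta_{m,0}Q^D).$$
Its coefficients give assertion 1.

For assertion 2, let $m>0$, and let $\partial_H$ be the derivation with $\partial_HQ^\beta=(H\cdot\beta)Q^\beta$. By (7), $\partial_H\Phi_{ss}=(H\cdot D+\nabla^2\partial_H\Phi)\,\Phi_{ss}$. Multiplying by $\nabla^2\Phi_s$ gives
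$$(\nabla^2\Phi_s)\,\partial_H\Phi_{ss}=(H\cdot D+\nabla^2\partial_H\Phi)\,\Phi_{sss}.$$
The coefficient of $Q^\beta$ is (4). $\square$

## 6. Proof of Theorem C

### Step 1. A line in the plane

Here $r=0$. Put $z=Q^\ell e^x$. At $\mathbf s=0$ we have $V=0$ for dimension reasons. So the operator of Proposition 3 has initial value
$$L_0=U+W,\qquad U=\Lambda,\quad W=\Lambda^{-1/2}z\Lambda^{-1/2}.$$
These operators satisfy $UW=q^{1/2}z=qWU$.

We use the standard factorization method [UT]. Work with power series in $\mathbf s$ whose coefficients are Laurent polynomials in $\Lambda$ over $\mathbb Q((\epsilon))[z]$. Order by order in $\mathbf s$, there is a unique factorization
$$G:=f(L_0)=G_-^{-1}G_+$$
in which $G_--1$ has only negative powers of $\Lambda$, $G_+$ has only nonnegative powers, and $G_\pm=1$ at $\mathbf s=0$.

Since $G$ commutes with $L_0$, we may put $\tilde L=G_-L_0G_-^{-1}=G_+L_0G_+^{-1}$. Differentiating the factorization gives
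$$(\partial_{s_k}G_+)G_+^{-1}-(\partial_{s_k}G_-)G_-^{-1}=\frac{\tilde L^{k+1}}{\epsilon\,(k+1)!}.$$
Taking nonnegative parts shows that $\tilde L$ solves (5). A formal solution of (5) is determined by its initial value, so
$$L=G_+L_0G_+^{-1}.\tag{8}$$

Let $h$ be the coefficient of $\Lambda^0$ in $G_+$. The coefficient of $\Lambda^{-1}$ in (8) gives
$$e^{\nabla F}=h(x+\epsilon/2)/h(x-\epsilon/2).$$
At $z=0$ we have $G_+=f(U)$, so $h=1$ there. Hence $F=\epsilon\log h$.

It remains to show that $h^{-1}=Z$. From $(GG_+^{-1})_+=1$ we get
$$G_+^{-1}=1-\big((G-1)G_+^{-1}\big)_+.\tag{9}$$
Put $X_{i,j}=q^{-ij/2}U^iW^j$. This operator has degree $i-j$ in $\Lambda$, and
$$X_{d,d}=z^d,\qquad X_{i,j}X_{i',j'}=q^{(ij'-i'j)/2}X_{i+i',j+j'}.$$
The $q$-binomial theorem gives
$$G=\sum_{i,j\ge0}f_{i+j}\frac{\{i+j\}!}{\{i\}!\,\{j\}!}X_{i,j}.$$
Iterating (9) produces the products $(-1)^pX_{i_p,j_p}\cdots X_{i_1,j_1}$ in which every initial partial sum has $i\ge j$. The terms of degree zero in $\Lambda$ are exactly those of $Z$. So $h^{-1}=Z$ and $F=-\epsilon\log Z$.

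### Step 2. One blow-up, without insertions

Let $X_r$ be the blow-up of $\mathbb P^2$ at $r$ distinct points off the line $\ell$. Let $V_r$ be the series of $(X_r,\ell)$, written in $z$ and $y_i=Q^{-E_i}$. We claim that
$$V_1|_{\mathbf s=0}=yz\cdot1=V_0|_{\mathbf s=\mathbf c(y)}.\tag{10}$$

An effective class $d\ell-aE$ on $X_1=\mathbb F_1$ has $a\le d$. Without insertions, only classes with $d>0$ and $n_\beta=2d-a\le1$ contribute. This leaves the fibre class $\ell-E$, with fixed contact point. Its genus 0 invariant is 1. In higher genus, the trivial normal bundle of the fibre contributes $(-1)^g\lambda_g$, so the invariant vanishes. This proves the first equality.

For $\mathbb P^2$ with $\mathbf s=\mathbf c(y)$, the series $f$ is a $q$-exponential:
$$f(\zeta)=\exp\sum_{n\ge1}\frac{(-q^{1/2}y\zeta)^n}{n(1-q^n)}=\sum_{n\ge0}\frac{(-q^{1/2}y\zeta)^n}{(1-q)\cdots(1-q^n)}.$$
It satisfies $f(q\zeta)=(1+q^{1/2}y\zeta)f(\zeta)$. The $q$-binomial theorem gives Schützenberger's identity $f(U+W)=f(W)f(U)$. So $G_+=f(U)$, and (8) becomes
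$$L=U+Wf(qU)f(U)^{-1}=U+W+yz.$$
Thus $F=0$ and $\bar F=yz$, which proves (10).

### Step 3. Blow-ups away from the divisor

We show that
$$V_{r+1}(\mathbf s)=V_r\big(\mathbf s+\mathbf c(y_{r+1})\big).\tag{11}$$

Deformation to the normal cone of the $(r+1)$-st point degenerates $X_r$ to $X_{r+1}\cup\mathbb P^2$, with $E_{r+1}$ glued to a line. Blow up a section through a point of this $\mathbb P^2$ off the line. This gives a second degeneration, of $X_{r+1}$ to $X_{r+1}\cup\mathbb F_1$.

Apply (T1) to both, placing the insertions $\mathbf s$ on the component $X_{r+1}$. In the first degeneration, place further point descendants $\mathbf s'$ on $\mathbb P^2$.

A vertex on $X_{r+1}$ without the marking $\infty$ has degree zero against $\ell$. Its class is then a nonnegative combination of the $E_i$. Its intersection with $E_{r+1}$ is at most zero, so it has no edges, which is impossible.

Hence there is a single vertex on $X_{r+1}$, and every other vertex has one edge. The two formulas therefore read
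$$V_r(\mathbf s+\mathbf s')=\Psi\big(\mathbf s;V_0(\mathbf s')\big),\qquad V_{r+1}(\mathbf s)=\Psi\big(\mathbf s;V_1(0)\big).$$
Here $\Psi$ is the same series in both cases. It is the generating series of invariants of $(X_{r+1},\ell\sqcup E_{r+1})$ in which a contact of order $a$ with $E_{r+1}$ carries $a$ times the $z^a$-coefficient of the second argument.

Set $\mathbf s'=\mathbf c(y_{r+1})$ and use (10). This proves (11). Together with Step 1, it proves Theorem C for every $(X_r,\ell)$.

Iterated blow-ups of $\mathbb P^2$ with $r$ centres away from $\ell$ form a connected family of smooth pairs. By deformation invariance, the theorem holds for $(X',D')$.

### Step 4. Blow-ups on the divisor

It remains to prove that $F^{X'/D'}_{\rho^*\beta}=F^{X/D}_\beta$.

In the degeneration of Section 4, blow up the $m-1$ sections given by the chosen points of $D$. This degenerates $X'$ to $X\cup Y'$, where $Y'$ is the blow-up of $Y$ at $m-1$ points of $D_0$. Let $e_i$ be the exceptional curves, $\mathfrak f$ the fibre class, and $D_0'$ the strict transform of $D_0$. Then $-(K_{Y'}+D_0'+D_\infty)=2\mathfrak f$. Place all interior insertions on $X$.

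Consider a vertex on $Y'$ with $\nu\ge1$ relative markings and degree $b$ over $D$. After capping with $\lambda_g$, its virtual dimension is $2b+\nu-1$. It carries at most $\nu$ point conditions, so $b=0$. The curve then lies in one fibre and can satisfy at most one general point condition. Hence $\nu\le2$.

* If $\nu=2$, there is one point condition, and the curve covers a general fibre with some degree $a$. Its genus is zero because $\lambda_g^2=0$. It is the fully ramified cover, whose contribution $1/a$ cancels the edge factor $a$.
* If $\nu=1$, the class is $ae_i$ or $a(\mathfrak f-e_i)$ with $a>0$. In the first case the vertex has no edge, so it is the whole curve. This is impossible, since $\rho^*\beta\neq ae_i$. In the second case its intersection with $e_i$ is positive. All remaining vertices meet $e_i$ nonnegatively, while $e_i\cdot\rho^*\beta=0$. So this case is impossible too.

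The only contributing tree consists of a fully ramified fibre cover carrying the marking $\infty$, joined to one vertex on $X$ of class $\beta$. Its contribution is $F_\beta^{X/D}$. $\square$
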